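\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,hyperref}

\title[The Hoffman bounds for an operator from a single inequality]{The Hoffman bounds for the independence ratio and the chromatic number of an operator from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47B25, 05C50}

\keywords{Hoffman bound, independence ratio, measurable chromatic number,
  fractional chromatic number, Cauchy-Schwarz inequality}


\newcommand{\R}{\mathbb{R}}

\newtheorem{defin}{Definition}[section]
\newtheorem{definition}[defin]{Definition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theorem}[defin]{Theorem}

\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
  We give a short common proof of the bounds of Bachoc, DeCorte,
  Oliveira, and Vallentin for the independence ratio and the chromatic
  number of a bounded, self-adjoint operator on an $L^2$-space. One
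  application of the Cauchy-Schwarz inequality produces measures for
  which every independent set is light, and each bound follows in a
  few lines. The argument also covers fractional and approximate
  colorings, and densities of independent sets in Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

Two inequalities of Hoffman tie the independent sets of a finite
graph~$G$ with at least one edge to the least eigenvalue~$m(A)$ and the
greatest eigenvalue~$M(A)$ of its adjacency matrix~$A$. The first
one~\cite{Hoffman} concerns the chromatic number:
\begin{equation}
\label{eq:chi-finite}
\chi(G) \geq \frac{M(A) - m(A)}{-m(A)}.
\end{equation}
The second one, whose history is told by Haemers~\cite{Haemers2021},
concerns the independence ratio and holds when~$G$ is regular:
\begin{equation}
\label{eq:alpha-finite}
\overline{\alpha}(G) \leq \frac{-m(A)}{M(A) - m(A)}.
\end{equation}

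Both have been proved many times. Lov\'asz~\cite{Lovasz} obtained them
from the $\vartheta$-number, and Haemers~\cite{Haemers1995} from
eigenvalue interlacing. Fiol~\cite{Fiol} deduced~\eqref{eq:chi-finite}
from a version of~\eqref{eq:alpha-finite} in which the vertices are
weighted by the Perron eigenvector. Nikiforov~\cite{Nikiforov}
derived~\eqref{eq:chi-finite} from an inequality for block matrices,
and Wocjan and Elphick~\cite{WocjanElphick} by averaging over diagonal
unitary matrices. Godsil and Newman~\cite{GodsilNewman} and
Zhou~\cite{Zhou} generalized~\eqref{eq:alpha-finite} using positive
semidefinite matrices.

Bachoc, DeCorte, Oliveira, and Vallentin~\cite[Theorems 2.2 and
2.3]{BDOV} extended both inequalities to bounded, self-adjoint
operators on an $L^2$-space, where there may be no eigenvectors at
all. They use a different method for each. For the independence ratio
they decompose a characteristic function orthogonally and estimate the
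cross terms. For the chromatic number they cut a nearly extremal
function along the color classes, compress the operator to the span of
the pieces, and compare the trace of the compression with its
eigenvalues. Recently, Higgins, Spaas, and Tenenbaum~\cite{HST}
proved~\eqref{eq:chi-finite} for approximate colorings of measure
preserving graphs by means of block decompositions.

In this paper we derive both theorems of~\cite{BDOV}, with the same
hypotheses and constants, from one inequality which has a one-line
proof. If $Bf = Af - m(A)f$, $m(A) \leq 0$, and~$I$ is independent,
then
\[
\int_I |Bf|^2\, d\mu \leq -m(A)\, (Bf,f) \qquad \text{for every } f \in L^2.
\]
Taking~$f$ constant bounds the independence ratio, and adding over the
color classes bounds the chromatic number. For finite graphs the
inequality is a form of one used by Lov\'asz, and the plan of weighing
the color classes is that of Fiol. Our contribution is to use the
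weight~$|Bf|^2$ for an arbitrary~$f$. This needs no spectral theory and
serves both theorems.

The proofs are in Section~\ref{sec:bounds}, which ends with a comparison
with earlier arguments. Sections~\ref{sec:euclidean}
and~\ref{sec:probability} are not needed for the main theorems. They
apply the same inequality to recover the Euclidean density bound
of~\cite{BDOV} and the bound of~\cite{HST}.

\section{Spectral bounds via the Cauchy-Schwarz inequality}
\label{sec:bounds}

\subsection{Some notation}

Throughout, $(V,\Sigma,\mu)$ is a measure space, $L^2(V)$ is the complex
Hilbert space with inner product $(f,g) = \int_V f \overline{g}\, d\mu$,
and $A \colon L^2(V) \to L^2(V)$ is a nonzero, bounded, self-adjoint
operator. We write~$1_S$ for the characteristic function of a set~$S$,
and we put
\[
m(A) = \inf_{\|f\| = 1} (Af,f), \qquad M(A) = \sup_{\|f\| = 1} (Af,f),
\]
\[
\tau = -m(A), \qquad Bf = Af + \tau f.
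\]
By the definition of~$m(A)$, the Hermitian form $(f,g) \mapsto (Bf,g)$
is positive semidefinite. So it satisfies the Cauchy-Schwarz inequality
\begin{equation}
\label{eq:cs}
|(Bf,g)|^2 \leq (Bf,f)\,(Bg,g),
\end{equation}
which does not require the form to be definite. This inequality, for~$B$
and for the inner product itself, is the only tool in the proofs of this
section.

\subsection{The weight of an independent set}

The following notion is from~\cite{BDOV}.

\begin{definition}
A set $I \in \Sigma$ is \emph{independent} for~$A$ if every
$g \in L^2(V)$ with $g = 1_I g$ almost everywhere satisfies
$(Ag,g) = 0$.
\end{definition}

For such a function~$g$ we have
\begin{equation}
\label{eq:indep}
(Bg,g) = \tau \|g\|^2.
\end{equation}
In particular, $\tau \geq 0$ as soon as some independent set carries a
nonzero element of~$L^2(V)$.

\begin{lemma}
\label{lem:weight}
Suppose $\tau \geq 0$. For every independent set~$I$ and every
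$f \in L^2(V)$,
\[
\int_I |Bf|^2\, d\mu \leq \tau\, (Bf,f).
\]
\end{lemma}

\begin{proof}
Let $g = 1_I \cdot Bf$, so that the integral equals both $\|g\|^2$ and
$(Bf,g)$. By~\eqref{eq:cs} and~\eqref{eq:indep},
\[
\|g\|^4 = |(Bf,g)|^2 \leq (Bf,f)\,(Bg,g) = \tau\,(Bf,f)\,\|g\|^2.
\]
If $g \neq 0$, divide by~$\|g\|^2$. If $g = 0$, use
$\tau\,(Bf,f) \geq 0$.
\end{proof}

\subsection{The independence ratio}

When~$\mu$ is a probability measure, the \emph{independence
ratio}~$\overline{\alpha}(A)$ is the supremum of~$\mu(I)$ over the
independent sets~$I$.

\begin{theorem}[{\cite[Theorem 2.2]{BDOV}}]
\label{th:alpha}
Let~$\mu$ be a probability measure, and suppose that~$A$ has an
independent set of positive measure. Let $R \in \R$ and
$\varepsilon = \|A1_V - R1_V\|$ satisfy $R - m(A) - \varepsilon > 0$.
Then
\[
\overline{\alpha}(A) \leq \frac{-m(A) + 2\varepsilon}{R - m(A) - \varepsilon}.
\]
\end{theorem}

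\begin{proof}
The independent set of positive measure gives $\tau \geq 0$. Write
$B1_V = d\,1_V + \eta$, where $d = R + \tau > \varepsilon$ and
$\int_V |\eta|\, d\mu \leq \|\eta\| = \varepsilon$. Pointwise,
$|B1_V|^2 \geq d^2 - 2d|\eta|$. So for every independent set~$I$,
Lemma~\ref{lem:weight} gives
\[
d^2 \mu(I) - 2d\varepsilon \leq \int_I |B1_V|^2\, d\mu
\leq \tau\,(B1_V,1_V) \leq \tau (d + \varepsilon).
\]
Hence
\[
\mu(I) \leq \frac{\tau(d + \varepsilon) + 2d\varepsilon}{d^2}
\leq \frac{(\tau + 2\varepsilon)(d + \varepsilon)}{d^2 - \varepsilon^2}
= \frac{\tau + 2\varepsilon}{d - \varepsilon}. \qedhere
\]
\end{proof}

For a regular graph with the uniform measure, the choice $R = M(A)$
makes $\varepsilon$ vanish and yields~\eqref{eq:alpha-finite}.

\subsection{The chromatic number}

Now~$\mu$ is again arbitrary. The \emph{chromatic number}~$\chi(A)$ is
the least number of parts in a partition of~$V$ into independent sets.

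\begin{theorem}[{\cite[Theorem 2.3]{BDOV}}]
\label{th:chi}
If $\chi(A) < \infty$, then $m(A) < 0$ and
\[
\chi(A) \geq \frac{M(A) - m(A)}{-m(A)}.
\]
\end{theorem}

\begin{proof}
Suppose the independent sets $C_1, \ldots, C_k$ partition~$V$. A nonzero
element of~$L^2(V)$ has a nonzero restriction to one of them, so
$\tau \geq 0$. For every~$f$ of norm one, Lemma~\ref{lem:weight} gives
\begin{equation}
\label{eq:sum}
(Bf,f)^2 \leq \|Bf\|^2 = \sum_{i=1}^k \int_{C_i} |Bf|^2\, d\mu
\leq k\tau\,(Bf,f).
\end{equation}
Here $\tau = 0$ would force $A = B = 0$, so $\tau > 0$. Moreover,
\eqref{eq:sum} implies $(Bf,f) \leq k\tau$, and the supremum over~$f$
gives $M(A) + \tau \leq k\tau$.
\end{proof}

\subsection{The fractional chromatic number}

A \emph{fractional coloring} of~$A$ is an identity
$\sum_{i=1}^k \lambda_i 1_{C_i} = 1_V$ with $\lambda_i \geq 0$ and with
every~$C_i$ independent. The infimum of $\sum_i \lambda_i$ over all
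fractional colorings is the \emph{fractional chromatic
number}~$\chi^*(A)$.

\begin{theorem}
\label{th:fractional}
If $\chi^*(A) < \infty$, then $m(A) < 0$ and
\[
\chi^*(A) \geq \frac{M(A) - m(A)}{-m(A)}.
\]
\end{theorem}

\begin{proof}
The sets of a fractional coloring cover~$V$, and
$\|Bf\|^2 = \sum_i \lambda_i \int_{C_i} |Bf|^2\, d\mu$. So the previous
proof applies, with $\sum_i \lambda_i$ in place of the factor~$k$.
\end{proof}

This contains \cite[Theorem 2.4]{BDOV}, which is stated for probability
spaces and has the number $(A1_V,1_V) \leq M(A)$ in place of~$M(A)$. For
finite graphs the version with~$M(A)$ follows from~\cite{Lovasz}.

\subsection{Relation to the $\vartheta$-number and to earlier proofs}

Let~$A$ be the adjacency matrix of a finite graph with at least one
edge, and let~$\mu$ be the counting measure. Then~$B/\tau$ is the Gram
matrix of unit vectors~$u_v$, and distinct nonadjacent vertices receive
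orthogonal vectors. For real~$f$ and $c = \sum_v f(v) u_v$,
Lemma~\ref{lem:weight} reads
\[
\sum_{v \in I} (c \cdot u_v)^2 \leq c \cdot c.
\]
This is the instance of Bessel's inequality with which
Lov\'asz~\cite{Lovasz} proved $\alpha \leq \vartheta$. When~$f$ is a
Perron eigenvector, the lemma becomes
\[
\sum_{v \in I} f(v)^2 \leq \frac{-m(A)}{M(A) - m(A)}\, \|f\|^2.
\]
Fiol~\cite[Theorem 3.1]{Fiol} proved this by interlacing, and then added
it over the color classes. Zhou~\cite[Theorem 3.1]{Zhou} bounds the size
of an independent set by applying the Cauchy-Schwarz inequality to a
vector in the range of a positive semidefinite matrix. His test vector
consists of the reciprocals of its entries on~$I$, whereas ours consists
of the entries themselves.

The shortest earlier proofs of~\eqref{eq:chi-finite} that we know treat
all color classes together. Wocjan and Elphick~\cite{WocjanElphick} turn
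a $k$-coloring into~$k$ diagonal matrices of roots of unity, check that
the corresponding conjugates of~$A$ add up to zero, and compare
eigenvalues. Closely related is the pinching inequality of
Hayashi~\cite{Hayashi}, which dominates~$B$ by~$k$ times its block
diagonal part. These arguments carry over to operators, and for
Theorem~\ref{th:chi} in isolation they too take only a few lines, as does
the sum of squares in the proof of \cite[Theorem 2.4]{BDOV} once~$1_V$
is replaced by a general function. However, they start from a coloring,
so Theorem~\ref{th:alpha} still needs an argument of its own. The short
proof of~\eqref{eq:alpha-finite} in~\cite{Haemers2021} takes~$1_V$ to be
an eigenvector, which is only the case $\varepsilon = 0$.

Here no auxiliary operator is built from the coloring, and no term
involving two color classes occurs. The coloring enters~\eqref{eq:sum}
only through the additivity of the integral, and the work for both
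theorems is done once, in Lemma~\ref{lem:weight}.

\section{Graphs on Euclidean space}
\label{sec:euclidean}

Let $N = -N$ be a bounded, measurable subset of~$\R^n$ whose closure
avoids the origin, and join~$x$ and~$y$ when $x - y \in N$. With~$K_r$
the closed ball of radius~$r$ about the origin, the \emph{upper density}
of a measurable set~$I$ is
\[
\overline{\delta}(I) = \limsup_{r \to \infty} \frac{\vol(I \cap K_r)}{\vol K_r}.
\]
In \cite[Section 3.2]{BDOV} the next bound is obtained by applying
Theorem~\ref{th:alpha} to truncated operators and computing three
limits. With Lemma~\ref{lem:weight} the operator need not be truncated.

\begin{theorem}
Let~$\nu$ be a finite, centrally symmetric, signed Borel measure with
support in~$N$, and let
$\widehat{\nu}(u) = \int e^{-2\pi i x \cdot u}\, d\nu(x)$. If
$\widehat{\nu}(0) > \inf \widehat{\nu}$, then every measurable set~$I$
containing no two adjacent points satisfies
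\[
\overline{\delta}(I) \leq
\frac{-\inf \widehat{\nu}}{\widehat{\nu}(0) - \inf \widehat{\nu}}.
\]
\end{theorem}

\begin{proof}
Let $Af = f * \nu$. By Plancherel's theorem, $A$ is unitarily equivalent
to multiplication by the real, bounded, continuous
function~$\widehat{\nu}$. So~$A$ is nonzero, bounded, and self-adjoint,
and $\tau = -\inf \widehat{\nu}$. If~$g$ vanishes outside~$I$, then
$\int g(x-y) \overline{g(x)}\, dx = 0$ for each $y \in N$. Integrating
against~$\nu$ shows that~$I$ is independent for~$A$. The same holds for
a small ball, so $\tau \geq 0$.

Choose~$D$ with $N \subseteq K_D$, and take $f = 1_{K_{r+D}}$. Then~$Bf$
equals $d = \widehat{\nu}(0) + \tau > 0$ on~$K_r$, and $|Bf|$ is at most
$b = |\nu|(\R^n) + \tau$ everywhere. By Lemma~\ref{lem:weight},
\[
d^2 \vol(I \cap K_r) \leq \tau\,(Bf,f)
\leq \tau \bigl( d \vol K_r + b \vol(K_{r+D} \setminus K_r) \bigr).
\]
Dividing by $d^2 \vol K_r$ and letting $r \to \infty$ gives
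$\overline{\delta}(I) \leq \tau/d$.
\end{proof}

\section{Graphs on probability spaces}
\label{sec:probability}

Since the color classes are weighed one at a time, it does no harm to
leave a small part of the space uncolored.

\begin{theorem}
\label{th:approximate}
Let~$\mu$ be a probability measure and~$k$ a positive integer. Suppose
that for every $\delta > 0$ there are~$k$ independent sets of~$A$ whose
union~$U_\delta$ has measure greater than $1 - \delta$. Then $m(A) < 0$
and
\[
k \geq \frac{M(A) - m(A)}{-m(A)}.
\]
\end{theorem}

\begin{proof}
Some independent set has positive measure, so $\tau \geq 0$. Fix
$f \in L^2(V)$. Lemma~\ref{lem:weight} gives
$\int_{U_\delta} |Bf|^2\, d\mu \leq k\tau\,(Bf,f)$. Since~$|Bf|^2$ is
integrable, the left-hand side tends to~$\|Bf\|^2$ as $\delta \to 0$.
Thus $\|Bf\|^2 \leq k\tau\,(Bf,f)$, and we conclude as in the proof of
Theorem~\ref{th:chi}.
\end{proof}

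For a Borel, probability measure preserving graph of bounded degree, the
adjacency operator $(Af)(x) = \sum_{y \sim x} f(y)$ is bounded and
self-adjoint~\cite[Section 3]{HST}. If~$f$ vanishes outside a measurable
set~$I$ containing no edge, then~$Af$ vanishes on~$I$, so~$I$ is
independent for~$A$. Hence, when $A \neq 0$,
Theorem~\ref{th:approximate} applies with~$k$ equal to the approximate
measurable chromatic number of the graph. This is the bound of Higgins,
Spaas, and Tenenbaum~\cite[Theorem 6.8]{HST}.

\end{document}
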